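\documentclass[reqno,centertags,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,bbm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator*{\osc}{osc}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\avg}[1]{\left\langle#1\right\rangle}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\calY}{{\mathcal Y}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Analytic Streamlines for Steady SQG Solutions]
{Analyticity of Streamlines for Low Regularity Steady Solutions to the SQG and g-SQG Equations}
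\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that bounded stationary, translating, and rotating $BV$ solutions to the SQG equation have real analytic streamlines near every non-stagnation point, although their velocities may be unbounded. This extends Nadirashvili's theorem on steady Euler flows to SQG. When the scalar is a non-decreasing function of the stream function, non-stagnation need only be checked through averages of the velocity around one point. Without the $BV$ hypothesis we obtain $C^{1,\gamma}$ streamlines and a Liouville theorem. For the generalized SQG equation with $\alpha\in(0,\frac12)$, analyticity away from stagnation points holds for all bounded steady solutions.
\end{abstract}

\maketitle

\section{Introduction}

For $\alpha\in(0,1)$, we consider scalars $\theta$ on $\bbR^2$ that evolve according to the {\it generalized surface quasi-geostrophic equation (g-SQG)}
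\begin{equation}\label{1.1}
 \partial_t\theta-\nabla^\perp(K*\theta)\cdot\nabla\theta=0,
 \qquad K(x)\coloneqq\frac{c_\alpha}{\abs{x}^{2\alpha}}.
\end{equation}
Here $\nabla^\perp\coloneqq(-\partial_2,\partial_1)$, and $c_\alpha>0$ is such that $K*\theta=(-\Delta)^{-1+\alpha}\theta$. The case $\alpha=\frac12$, with $c_\alpha=\frac1{2\pi}$, is the {\it SQG equation} \cite{CMT}, and the limiting case $\alpha=0$ is the Euler equation. If a solution is stationary, or translates or rotates uniformly, then its profile satisfies
\begin{equation}\label{1.2}
 \nabla\cdot(\theta u)=0,\qquad u\coloneqq-\nabla^\perp\psi,\qquad \psi\coloneqq K*\theta+P,
\end{equation}
where $P$ is zero, linear, or a multiple of $\abs x^2$, respectively. So $u$ is the velocity in the moving frame, and the level sets of $\psi$ are its {\it streamlines}.

Solutions to \eqref{1.2} need not have any regularity across streamlines, since every radial function is one. For the Euler equation, the streamlines themselves are nevertheless real analytic away from stagnation points. This was proved by Nadirashvili \cite{Nad}, and Koch and Nadirashvili \cite{KocNad} extended it to bounded velocities that satisfy Bernoulli's law and have one component bounded below by a positive constant. One is therefore led to ask: {\it Do rough steady solutions to SQG and g-SQG also have analytic streamlines away from stagnation points?}

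For classical SQG solutions the answer follows from the work of Constantin, Vicol, and Wu \cite{CVW}, who showed that particle trajectories are analytic when $\nabla u$ is H\"older continuous. Many known steady solutions are much rougher than that. They include {\it patches}, for which $\theta$ is piecewise constant \cite{HasHmi,CCG1}, and maximizers of the energy among rearrangements of a given function \cite{CQZZ}. For such solutions, the results we know of concern particular families of patches. Castro, C\'ordoba, and G\'omez-Serrano proved smoothness \cite{CCG1} and then analyticity \cite{CCG2} of the rotating patches that bifurcate from the disc. For $\alpha<\frac12$, Bai, Xue, and Xue \cite{BXX} recently proved analyticity of the free arcs of energy maximizing Sadovskii patches.

We answer the question positively for all bounded solutions when $\alpha<\frac12$. In our main result, Theorem \ref{T1.3} below, we do the same for all bounded $BV$ solutions to SQG. The latter case is much more delicate, because $u$ is then a singular integral of $\theta$ and is infinite wherever $\theta$ jumps. Thus these solutions fail even the boundedness hypothesis in \cite{KocNad}, and the change of variables that straightens their streamlines is not bi-Lipschitz.

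Our results are local, and we use the following notions.

\begin{definition}\label{D1.1}
Let $\theta\in L^1(\bbR^2)\cap L^\infty(\bbR^2)$, let $P$ be real analytic near $x_0\in\bbR^2$, and let $u,\psi$ be as in \eqref{1.2}. We say that $\theta$ is {\it steady near $x_0$} if on some neighborhood of $x_0$ we have $u\in L^2$ and $\nabla\cdot(\theta u)=0$ in the sense of distributions. We call $x_0$ a {\it non-stagnation point} if there are a unit vector $e$ and $\delta>0$ such that
\[
 u\cdot e\ge\delta\qquad\text{almost everywhere near }x_0.
\]
In that case we choose coordinates so that $x_0=0$ and $e=(1,0)$, and add a constant to $P$ so that $\psi(0)=0$. Then $\partial_2\psi\ge\delta$, so $\psi(s,h(s,\lambda))=\lambda$ defines a continuous function $h$ near the origin. We say that the {\it streamlines are analytic near $x_0$} if there is $C$ such that for all $(s,\lambda)$ near the origin and all $k\ge1$ we have
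\begin{equation}\label{1.3}
 \abs{\partial_s^kh(s,\lambda)}\le C^kk!.
\end{equation}
\end{definition}

{\it Remark.} The condition $u\in L^2$ holds automatically in all the results below. If $u$ is continuous, then $x_0$ is a non-stagnation point precisely when $u(x_0)\ne0$.
\smallskip

We start with the case of continuous velocities.

\begin{theorem}\label{T1.2}
Let $\alpha\in(0,1)$ and let $\theta$ be steady near $x_0$. Assume that for all $x,y$ near $x_0$ we have $\abs{\theta(x)-\theta(y)}\le\rho(\abs{x-y})$, where $\rho$ is non-decreasing and
\begin{equation}\label{1.4}
 \int_0^1\frac{\rho(s)}{s^{2\alpha}}\,ds<\infty.
\end{equation}
Then $u$ is continuous near $x_0$, and if $u(x_0)\ne0$, the streamlines are analytic near $x_0$.
\end{theorem}

{\it Remark.} When $\alpha<\frac12$, we can take $\rho$ to be constant, so the theorem applies to every bounded steady solution. When $\alpha=\frac12$, \eqref{1.4} is the Dini condition. When $\alpha>\frac12$, it holds for $\theta\in C^\beta$ with any $\beta>2\alpha-1$.
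\smallskip

For SQG, \eqref{1.4} excludes all discontinuous solutions. These are the subject of our main result. We write $\avg f_S$ for the average of $f$ over $S$.

\begin{theorem}\label{T1.3}
Let $\alpha=\frac12$ and let $\theta$ be steady near $x_0$.

(i) If $x_0$ is a non-stagnation point, then $u/\abs u$ agrees almost everywhere near $x_0$ with a H\"older continuous function. The streamlines near $x_0$ are uniformly $C^{1,\gamma}$ for some $\gamma>0$.

(ii) If in addition $\theta$ has bounded variation near $x_0$, then the streamlines are analytic near $x_0$.

(iii) There is a universal constant $C_*$ such that the following holds. If $\theta=F(\psi)$ near $x_0$ for a non-decreasing $F\colon\bbR\to\bbR$, and
\begin{equation}\label{1.5}
 \limsup_{r\to0}\abs{\avg u_{B_r(x_0)}}>C_*\big[F(\psi(x_0)+)-F(\psi(x_0)-)\big],
\end{equation}
then $x_0$ is a non-stagnation point and the streamlines are analytic near $x_0$.
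\end{theorem}

{\it Remarks.} 1. No regularity of the streamlines is assumed. In (ii), $\theta$ may jump across a dense set of streamlines and $\nabla\theta$ may have a Cantor part.
\smallskip

2. Relations $\theta=F(\psi)$ with an unknown non-decreasing $F$ are what one obtains by maximizing the energy in a rearrangement class. Such an $F$ has countably many jumps, and $u=0$ almost everywhere on each level set of $\psi$. Hence (iii) gives analyticity near almost every point at which $u\ne0$. When $F$ is a step function, (iii) is an $\eps$-regularity theorem for the planar unstable obstacle problem for $(-\Delta)^{1/2}$ studied in \cite{AllSmi}.
\smallskip

3. We do not know whether the conclusion of (ii) holds for all bounded $\theta$.
\smallskip

Rotating Euler patches with Lipschitz boundaries can have corners \cite{WZZ,HTZ}. Theorem \ref{T1.3} shows that this does not happen for SQG.

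\begin{corollary}\label{C1.4}
Let $\theta=\sum_n\mu_n\mathbbm1_{\Theta_n}$ be a finite sum, with $\mu_n\ne0$ and with bounded Lipschitz domains $\Theta_n$ whose boundaries are pairwise disjoint. If $\theta$ is the profile of a stationary, translating, or rotating solution to SQG, then each $\partial\Theta_n$ is real analytic.
\end{corollary}

The proof of (i) also yields a Liouville theorem in the spirit of that of Hamel and Nadirashvili \cite{HamNad} for the Euler equation. Unlike there, we need a lower bound on one component of $u$, but we need no upper bound on $u$ and no smoothness.

\begin{corollary}\label{C1.5}
Let $\theta\in L^\infty(\bbR^2)$ and let $u=-\nabla^\perp(-\Delta)^{-1/2}\theta\in BMO$, with any choice of the additive constant. If $\nabla\cdot(\theta u)=0$ and $u\cdot e\ge\delta>0$ almost everywhere on $\bbR^2$ for some unit vector $e$, then $u$ is a shear flow.
\end{corollary}

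Let us now describe the proofs. To obtain analyticity, we slide points along their streamlines by an amount $t$ inside a small disc and show that the resulting map is analytic in $t$. This parameter method goes back to Angenent \cite{Ang}, and to Escher, Pr\"uss, and Simonett \cite{EPS} in its localized form. It was applied to a single g-SQG patch boundary in \cite{BXX}. We move all streamlines at once, and use a version of the implicit function theorem that needs only a lower bound on the linearization. This quickly gives Theorem \ref{T1.2}.

For Theorem \ref{T1.3}(i), we show that the slope of the level sets of the harmonic extension of $\psi$ solves a degenerate elliptic equation with an $A_2$ weight. Equations of this kind for quotients of derivatives are familiar from \cite{BCN,CabSol}, and differences in hodograph variables appear in \cite{KocNad}. The new point is that the slope has finite energy for every bounded steady solution.

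For (ii), we use the layer cake decomposition of $\theta$. We estimate the contribution of each level curve in terms of the distance to it, and integrate against a signed measure on the levels. Jeon and Zlato\v s \cite{JeoZla} used this technique for the evolution problem with $\alpha<\frac12$ and Lipschitz velocities. In our case these contributions diverge logarithmically, and the integral of their absolute values is not controlled by $\abs u$. We show that in all the relevant integrals the logarithm has a coefficient that does not depend on the level. The divergent parts then add up to a bounded multiple of $\abs u$, and we can work in norms weighted by the velocity.

\section{Proof of Theorem~\ref{T1.2}}\label{S2}

Unless stated otherwise, constants $C$ may depend on $\alpha,\theta,P$ and may differ between occurrences. We let $B_r\coloneqq B_r(0)$, and write $[f]_\beta$ for the H\"older seminorm of $f$ with exponent $\beta\in(0,1]$.

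We begin with a setup that applies to any $\theta$ that is steady near a non-stagnation point, normalized as in Definition \ref{D1.1}. For small $R\in(0,\frac12)$, the function $h$ is continuous on $[-R,R]^2$ and Lipschitz in $\lambda$ with constant $\delta^{-1}$. Let
\[
 \Gamma_\lambda\coloneqq\{(s,h(s,\lambda)):\abs s<R\}
 \qquad\text{and}\qquad
 D\coloneqq\bigcup_{\abs\lambda<R}\Gamma_\lambda,
\]
so that $D$ is an open neighborhood of the origin.

\begin{lemma}\label{L2.1}
There is $F\in L^\infty(-R,R)$ such that $\theta=F(\psi)$ almost everywhere on $D$.
\end{lemma}

\begin{proof}
For $\varphi\in C_c^\infty((-R,R)^2)$, the function $\varphi(x_1,\psi(x))$ belongs to $H^1(D)$ and has compact support, so we can test \eqref{1.2} with it. Changing variables on almost every vertical line yields
\[
 0=\int_D\theta\,\partial_2\psi\,(\partial_s\varphi)(x_1,\psi)\,dx
 =\iint\theta(s,h(s,\lambda))\,\partial_s\varphi(s,\lambda)\,ds\,d\lambda.
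\]
Hence $\theta(s,h(s,\lambda))=F(\lambda)$ almost everywhere, for some $F$. The claim follows because $h(s,\cdot)$ maps null sets to null sets.
\end{proof}

In the next lemma, $A$ is not required to be surjective. This will allow us to work with compactly supported functions without having to solve a boundary value problem.

\begin{lemma}\label{L2.2}
Let $\calX,\calY$ be complex Banach spaces and $E$ a holomorphic map from a neighborhood of the origin in $\bbC\times\calX$ to $\calY$. Assume that $A\coloneqq D_vE(0,0)$ satisfies $\norm v\le M\norm{Av}$ for all $v\in\calX$. If $E(t,v_t)=0$ for all small $t\in\bbR$ and $\lim_{t\to0}v_t=v_0=0$ in $\calX$, then there are $v^{(k)}\in\calX$ and $C$ such that $\|v^{(k)}\|\le C^k$ and $v_t=\sum_{k\ge1}t^kv^{(k)}$ for all small $t\in\bbR$.
\end{lemma}

\begin{proof}
Near the origin we have
\begin{equation}\label{2.1}
 E(t,v)-E(t,v')=A(v-v')+O\big((\abs t+\norm v+\norm{v'})\norm{v-v'}\big),
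\end{equation}
and therefore also
\begin{equation}\label{2.2}
 \norm{v-v'}\le2M\norm{E(t,v)-E(t,v')}.
\end{equation}
We construct $p_k(t)=\sum_{j=1}^kt^jv^{(j)}$ with $E(t,p_k(t))=O(t^{k+1})$ by induction, starting from $p_0\coloneqq0$. Suppose that $E(t,p_{k-1}(t))=t^ky+O(t^{k+1})$. Then \eqref{2.2} yields $v_t-p_{k-1}(t)=O(t^k)$, so \eqref{2.1} shows that $t^{-k}A(v_t-p_{k-1}(t))\to-y$ as $t\to0$. The range of $A$ is closed, so $Av^{(k)}=-y$ for some $v^{(k)}$. Then \eqref{2.1} gives $E(t,p_k(t))=O(t^{k+1})$.

The $n$-linear forms in the Taylor series of $E$ have norms at most $C_1^n$, for some $C_1$. Let $z_1\coloneqq(1,v^{(1)})$ and $z_k\coloneqq(0,v^{(k)})$ for $k\ge2$. Since the coefficient of $t^k$ in $E(t,p_k(t))$ vanishes, for $k\ge2$ we obtain
\[
 \norm{z_k}\le M\sum_{n\ge2}C_1^n\sum_{k_1+\dots+k_n=k}\norm{z_{k_1}}\cdots\norm{z_{k_n}}.
\]
So $\norm{z_k}$ is at most the $k$-th Taylor coefficient of the holomorphic solution $\zeta(t)$ to the scalar equation $\zeta=\norm{z_1}t+M\sum_{n\ge2}(C_1\zeta)^n$ with $\zeta(0)=0$. This proves $\|v^{(k)}\|\le C^k$. Then $p\coloneqq\lim_kp_k$ satisfies $E(t,p(t))=0$ for small $t$, and \eqref{2.2} shows that $v_t=p(t)$.
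\end{proof}

We will apply this lemma as follows. For a small $r>0$, fix $\eta\in C_c^\infty(B_r)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{r/2}$. For $t\in\bbC$ and $v\colon\bbR^2\to\bbC$ vanishing outside $B_r$, let
\[
 \Phi\coloneqq\mathrm{Id}+(t\eta,v).
\]
For small $t\in\bbR$, define
\begin{equation}\label{2.3}
 v_t(x)\coloneqq h(x_1+t\eta(x),\psi(x))-x_2
\end{equation}
on $B_r$ and $v_t\coloneqq0$ elsewhere. The corresponding map $\Phi_t\coloneqq\mathrm{Id}+(t\eta,v_t)$ moves each point along its streamline, so $\psi\circ\Phi_t=\psi$. Suppose that Lemma \ref{L2.2} applies to $v_t$ in some space $\calX$ whose norm controls the supremum norm. Then $\partial_s^kh(x_1,\psi(x))=k!\,v^{(k)}(x)$ for all $x\in B_{r/2}$, and \eqref{1.3} follows.

To define $E$, we extend $K$ holomorphically by $K(\zeta)\coloneqq c_\alpha(\zeta_1^2+\zeta_2^2)^{-\alpha}$, using the principal branch. If $[\Phi-\mathrm{Id}]_1$ is small, then
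\begin{equation}\label{2.4}
 \abs{D^nK(\Phi(x)-\Phi(y))}\le C\abs{x-y}^{-n-2\alpha}\qquad(n=0,1).
\end{equation}
The norm on $\calY$ will always be the supremum of $\abs{\phi(\cdot)}$ over a family of linear functionals $\phi$, each being a finite combination of point values or an integral against a fixed function. It is standard that a bounded map $E$ into such a space is holomorphic once each $\phi\circ E$ is holomorphic on complex lines. The latter will follow from the formula for $E$ and Morera's theorem, so we will only need to check boundedness.

\begin{proof}[Proof of Theorem \ref{T1.2}]
Let $x_0=0$, and let $B$ be a disc centered there, of diameter at most 1, on which the hypotheses hold. The functions $P_1\coloneqq K*(\theta\mathbbm1_{\bbR^2\setminus B})+P$ and $Q\coloneqq K*\mathbbm1_B$ are analytic on $B$ (for the latter, write $\nabla Q$ as an integral over $\partial B$). Replace $K$ in $K*(\theta\mathbbm1_B)$ by $c_\alpha(\abs x^2+\eps^2)^{-\alpha}$. By \eqref{1.4}, the gradients of the resulting functions converge locally uniformly on $B$ as $\eps\to0$. We obtain $\psi\in C^1(B)$ and
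\begin{equation}\label{2.5}
 \nabla\psi(x)=\int_B\nabla K(x-y)(\theta(y)-\theta(x))\,dy+\theta(x)\nabla Q(x)+\nabla P_1(x).
\end{equation}

Now assume that $u(0)\ne0$, so the above setup applies and $h\in C^1$. Let $\calX$ be the space of all $v\in C^1(\bbR^2;\bbC)$ vanishing outside $B_r$, with $\norm v\coloneqq\norm{\nabla v}_{L^\infty}$, and let $\calY\coloneqq L^\infty(B_r;\bbC^2)$. Then $v_t\to0$ in $\calX$. Define
\begin{align*}
 E(t,v)(x)\coloneqq D\Phi(x)^T\bigg[&\int_B\nabla K(\Phi(x)-\Phi(y))(\theta(y)-\theta(x))\det D\Phi(y)\,dy\\
 &+\theta(x)\nabla Q(\Phi(x))+\nabla P_1(\Phi(x))\bigg]-\nabla\psi(x).
\end{align*}
This map is bounded near the origin by \eqref{2.4} and \eqref{1.4}, so it is holomorphic. For small $t\in\bbR$, the map $\Phi_t$ is a diffeomorphism of $B$, and $\theta\circ\Phi_t=\theta$ almost everywhere by Lemma \ref{L2.1}. Changing variables in \eqref{2.5} shows that the bracket equals $\nabla\psi(\Phi_t(x))$ when $v=v_t$. Thus $E(t,v_t)=\nabla(\psi\circ\Phi_t)-\nabla\psi=0$.

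It remains to bound $A$ from below. We have
\begin{align*}
 Av(x)={}&\partial_2\psi(x)\nabla v(x)+v(x)\big[\theta(x)\partial_2\nabla Q(x)+\partial_2\nabla P_1(x)\big]\\
 &+\int_B\big[(v(x)-v(y))\partial_2\nabla K(x-y)+\partial_2v(y)\nabla K(x-y)\big](\theta(y)-\theta(x))\,dy.
\end{align*}
Since $v$ vanishes outside $B_r$, the last two terms are bounded on $B_r$ by
\[
 C\norm v\left(r+\int_0^1\min\left\{1,\frac rs\right\}\frac{\rho(s)}{s^{2\alpha}}\,ds\right),
\]
with $C$ independent of $r$. This is at most $\frac\delta2\norm v$ when $r$ is small. Then $\norm{Av}\ge\frac\delta2\norm v$, and Lemma \ref{L2.2} finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{T1.3}(i)}\label{S3}

From now on we let $\alpha=\frac12$. We keep the setup from Section \ref{S2}, and after halving $\delta$ we can assume that $\partial_2\psi\ge2\delta$ near the origin. For $(x,z)$ near the origin in $\bbR^3$, let
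\[
 \Psi(x,z)\coloneqq\frac1{2\pi}\int_{\bbR^2}\frac{\theta(y)\,dy}{\sqrt{\abs{x-y}^2+z^2}}
 +\sum_{k\ge0}\frac{z^{2k}}{(2k)!}(-\Delta)^kP(x).
\]
The series converges to a harmonic function because $P$ is analytic. So $\Psi$ is continuous, even in $z$, and harmonic for $z\ne0$, and $\Psi(\cdot,0)=\psi$. Differentiating the kernel twice, and then integrating the resulting bound, gives
\begin{equation}\label{3.1}
 \abs{D^2\Psi}\le\frac C{\abs z}\qquad\text{and}\qquad\abs{\nabla\Psi}\le C\abs{\ln\abs z}.
\end{equation}
For $z>0$, the gradient of the first term in $\Psi$ is the Poisson integral of $(\nabla(K*\theta),-\theta)\in L^2(\bbR^2)$. Hence near the origin $\partial_z\Psi$ is bounded, $\partial_2\Psi\ge\delta$, and
\begin{equation}\label{3.2}
 \nabla\Psi(\cdot,z)\to(\nabla\psi,-\theta)\quad\text{in $L^2$ as }z\to0^+.
\end{equation}
We can therefore define, for $z\ne0$, the slope
\[
 w\coloneqq-\frac{\partial_1\Psi}{\partial_2\Psi}.
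\]

\begin{lemma}\label{L3.1}
On a neighborhood of the origin in $\bbR^3$, we have $w\in H^1$ and $\partial_2\Psi\,\nabla w\in L^2$, and $w$ is a weak solution to $\nabla\cdot((\partial_2\Psi)^2\nabla w)=0$.
\end{lemma}

\begin{proof}
The equation $\Psi(s,H(s,\lambda,z),z)=\lambda$ defines a continuous function $H$ near the origin, which is smooth for $z>0$ and equals $h$ for $z=0$. For $z>0$ let
\[
 U(s,\lambda,z)\coloneqq\nabla\Psi(s,H(s,\lambda,z),z),\qquad q\coloneqq\frac1{U_2},\qquad Y\coloneqq\Big(U_1,\frac{\abs U^2}2,U_3\Big).
\]
In the variables $(s,\lambda,z)$, the chain rule gives $\nabla H=q(-U_1,1,-U_3)$ and $\nabla\cdot Y=\Delta\Psi=0$. Fix a small $\tau$ and write $\tilde f(s,\lambda,z)\coloneqq f(s+\tau,\lambda,z)$. Expanding $|\tilde U|^2-\abs U^2$ shows that
\[
 (\tilde Y-Y)\cdot\nabla H=\tilde U_2-U_2+\frac q2|\tilde U-U|^2,\qquad
 (\tilde Y-Y)\cdot\nabla\tilde H=\tilde U_2-U_2-\frac{\tilde q}2|\tilde U-U|^2.
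\]
Let $\chi$ be a smooth cutoff with small support that equals 1 near the origin. Testing $\nabla\cdot(\tilde Y-Y)=0$ with $\chi^2(\tilde H-H)$ on $\{z>\eps\}$ yields
\[
 \int_{z>\eps}\chi^2\frac{q+\tilde q}2|\tilde U-U|^2
 =2\int_{z>\eps}\chi(\tilde H-H)(\tilde Y-Y)\cdot\nabla\chi
 +\int_{z=\eps}\chi^2(\tilde H-H)(\tilde U_3-U_3).
\]
We denote the terms on the right-hand side by $I_1$ and $I_2$.

\textbf{Estimate for $I_1$.} From \eqref{3.1} and $U_2\ge\delta$ we have $|\tilde H-H|\le C\abs\tau\abs{\ln z}$, as well as $|\tilde Y-Y|\le C\abs{\ln z}|\tilde U-U|$ and $q^{-1}\le C\abs{\ln z}$. Since $\abs{\ln z}^5$ is integrable, Young's inequality gives
\[
 \abs{I_1}\le\frac14\int_{z>\eps}\chi^2q|\tilde U-U|^2+C\tau^2.
\]

\textbf{Estimate for $I_2$.} For any continuous $\varphi$ supported near the origin, \eqref{3.2} and Lemma \ref{L2.1} show that as $\eps\to0$,
\[
 \int_{z=\eps}U_3\,\varphi\,ds\,d\lambda=\int_{z=\eps}\partial_z\Psi\,\partial_2\Psi\,\varphi(x_1,\Psi)\,dx
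 \to-\iint F(\lambda)\varphi(s,\lambda)\,ds\,d\lambda.
\]
So $U_3(\cdot,\cdot,\eps)$ and $\tilde U_3(\cdot,\cdot,\eps)$ are bounded and have the same weak limit $-F(\lambda)$. Since $\chi^2(\tilde H-H)$ converges uniformly as $z\to0$, we obtain $I_2\to0$ as $\eps\to0$.
\smallskip

It follows that $\int_{z>0}\chi^2q|\tilde U-U|^2\le C\tau^2$, and Fatou's lemma yields $\int_{z>0}\chi^2q\abs{\partial_sU}^2<\infty$. Differentiating $\partial_1\Psi+w\partial_2\Psi=0$ shows that
\[
 \partial_sU=(\partial_1+w\partial_2)\nabla\Psi=-\partial_2\Psi\,\nabla w.
\]
Since $q\,d\lambda=dx_2$, we get $\partial_2\Psi\,\nabla w\in L^2$ on an upper half-ball. As $\partial_2\Psi\ge\delta$ and $w$ is even in $z$, this proves the first two claims.

Finally, the field $J\coloneqq(\partial_2\Psi)^2\nabla w=\partial_1\Psi\,\nabla\partial_2\Psi-\partial_2\Psi\,\nabla\partial_1\Psi$ is integrable, and it is divergence-free for $z>0$. Its last component is $\nabla_x^\perp\Psi\cdot\nabla_x\partial_z\Psi$. So for any smooth $\zeta$ supported near the origin, \eqref{3.2} and \eqref{1.2} give
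\[
 \int_{z>\eps}J\cdot\nabla\zeta=\int_{z=\eps}\partial_z\Psi\,\nabla_x^\perp\Psi\cdot\nabla_x\zeta\,dx
 \to\int\theta u\cdot\nabla_x\zeta(x,0)\,dx=0
\]
as $\eps\to0$. The same holds for $z<0$ by symmetry, which proves the last claim.
\end{proof}

We now use the following theorem of Fabes, Kenig, and Serapioni \cite[Section 2.3]{FKS}. Let $\varpi$ be an $A_2$ weight on $\bbR^3$, that is, $\avg\varpi_\calB\avg{\varpi^{-1}}_\calB\le M$ for all balls $\calB$. Then there are $C,\beta>0$, depending only on $M$, such that any weak solution to $\nabla\cdot(\varpi\nabla w)=0$ on a ball $\calB_\sigma$ with $w,\nabla w\in L^2(\varpi)$ satisfies
\begin{equation}\label{3.3}
 \osc_{\calB_r}w\le C\Big(\frac r\sigma\Big)^\beta
 \left(\frac{\avg{\varpi w^2}_{\calB_\sigma}}{\avg\varpi_{\calB_\sigma}}\right)^{1/2}
\end{equation}
on each concentric ball $\calB_r$ with $r\le\frac\sigma2$. (The weighted Sobolev space in \cite{FKS} is a closure of smooth functions. This makes no difference locally, since mollifications converge in $L^2(\varpi)$.)

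\begin{lemma}\label{L3.2}
If $f\ge\delta$ is even in $z$ and $\abs{\nabla f}\le C\abs z^{-1}$ on $\bbR^3\setminus\{z=0\}$, then $f^2$ is an $A_2$ weight.
\end{lemma}

\begin{proof}
Let $\calB$ have center $(x',z')$ and radius $r$, and let $c\coloneqq f(x',\abs{z'}+r)$. On $\calB$ we have
\[
 \max\left\{\frac fc,\frac cf\right\}\le1+\frac{\abs{f-c}}\delta\le C\left(1+\ln\frac{\abs{z'}+r}{\abs z}\right).
\]
The average over $\calB$ of the square of the right-hand side is bounded independently of $\calB$, and the claim follows.
\end{proof}

By \eqref{3.1}, this lemma applies to $f\coloneqq\max\{\delta,\chi\partial_2\Psi\}$, where $\chi$ is a cutoff that is even in $z$ and equals 1 near the origin. Since $(\partial_2\Psi)^2w^2=(\partial_1\Psi)^2$ is integrable, Lemma \ref{L3.1} and \eqref{3.3} show that $w$ is H\"older continuous near the origin in $\bbR^3$. We denote its restriction to $\{z=0\}$ again by $w$. Letting $z\to0$ in $\partial_1\Psi=-w\partial_2\Psi$ and in $\partial_sH=w(s,H,z)$ yields
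\begin{equation}\label{3.4}
 u=\partial_2\psi\,(1,w)\quad\text{almost everywhere},\qquad\text{and}\qquad\partial_sh(s,\lambda)=w(s,h(s,\lambda)).
\end{equation}
This proves Theorem \ref{T1.3}(i).

\section{Proof of Theorem~\ref{T1.3}(ii)}\label{S4}

After decreasing $R$, we can assume that $D$ has diameter at most 1, that $\theta\in BV(D)$, and that $w\in C^{2\gamma}(\overline D)$ for some $\gamma\in(0,\frac14]$. Restricting $\theta$ to a generic vertical line shows that $F$ from Lemma \ref{L2.1} has bounded variation. This is the only way in which we use the hypothesis $\theta\in BV$.

Let $\nu\coloneqq\frac1{2\pi}F'$, which is a finite signed measure on $(-R,R)$. The layer cake decomposition of $\theta$ on $D$ is
\[
 \theta(x)=F(-R+)+2\pi\int\mathbbm1_{\{x_2>h(x_1,\lambda)\}}\,d\nu(\lambda).
\]
So \eqref{3.4} yields $\nabla\theta=2\pi(-w,1)\,m$ on $D$, where the signed measure $m$ is given by
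\[
 \int f\,dm\coloneqq\int\!\!\int_{-R}^Rf(s,h(s,\lambda))\,ds\,d\nu(\lambda).
\]
The distribution $\nabla\theta-2\pi(-w,1)m$ vanishes on $D$, so its convolution with $K$ is analytic there. Hence there is an analytic $b=(b_1,b_2)$ on $D$ such that for almost all $x\in D$,
\begin{equation}\label{4.1}
 \nabla\psi(x)=\int\frac{(-w(y),1)}{\abs{x-y}}\,dm(y)+b(x).
\end{equation}
For $x\in D$ we define
\begin{itemize}
\item $x^\lambda\coloneqq(x_1,h(x_1,\lambda))$ and $d_\lambda(x)\coloneqq|x-x^\lambda|$,
\item $N(x)\coloneqq\sqrt{1+w(x)^2}$,
\item $a(x)\coloneqq\int\abs{x-y}^{-1}dm(y)+b_2(x)$, whenever the integral converges absolutely.
\end{itemize}
The curves $\Gamma_\lambda$ are uniformly Lipschitz graphs, so
\begin{equation}\label{4.2}
 C^{-1}\abs{x-y}\le\abs{x_1-y_1}+d_\lambda(x)\le C\abs{x-y}\qquad\text{for all }y\in\Gamma_\lambda.
\end{equation}
Integrals over $\Gamma_\lambda$ will always be taken with respect to $dy_1$, and $[x,x']$ will be the segment with endpoints $x,x'$.

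We first derive some properties of $a$, which equals $\partial_2\psi$ almost everywhere.

\begin{lemma}\label{L4.1}
There is a continuous function $b_0$ on $D$ such that almost everywhere on each vertical line in $D$ we have
\begin{equation}\label{4.3}
 N(x)a(x)=2\int\ln\frac1{d_\lambda(x)}\,d\nu(\lambda)+b_0(x).
\end{equation}
On each such line, $\psi$ is locally absolutely continuous with derivative $a\ge\delta$.
\end{lemma}

\begin{proof}
For $y\in\Gamma_\lambda$, let $\tau\coloneqq y_1-x_1$ and $\Delta\coloneqq h(x_1,\lambda)-x_2$. Then \eqref{3.4} and \eqref{4.2} give
\[
 y-x=(\tau,\Delta+w(x)\tau)+O(\abs{x-y}^{1+2\gamma}),
\]
and both vectors have length comparable to $\abs\tau+\abs\Delta$. The reciprocals of their lengths thus differ by $O(\abs\tau^{2\gamma-1})$, so the integral of this difference over $\Gamma_\lambda$ is continuous in $(x,\lambda)\in D\times[-R,R]$. With $w,N$ evaluated at $x$, we also have
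\[
 \int_{-R-x_1}^{R-x_1}\frac{N\,d\tau}{\sqrt{\tau^2+(\Delta+w\tau)^2}}
 =2\ln\frac1{\abs\Delta}+\sum_\pm\ln\Big(\xi_\pm+\sqrt{\xi_\pm^2+\Delta^2}\Big),
\]
where $\xi_\pm\coloneqq N^2(R\mp x_1)\pm w\Delta$. The last sum is again continuous on $D\times[-R,R]$. By Fubini's theorem, $\int\abs{\ln d_\lambda}\,d|\nu|(\lambda)$ is integrable on each vertical line, so integration in $\lambda$ yields \eqref{4.3}.

By \eqref{4.1}, we have $\psi(x_1,x_2')-\psi(x_1,x_2)=\int_{x_2}^{x_2'}a(x_1,\xi)\,d\xi$ for almost all $x_1$. Both sides are continuous in $x_1$ by \eqref{4.3}, which proves the last claim.
\end{proof}

For $\sigma>0$, let
\[
 a_\sigma(x)\coloneqq\avg a_{[x,x+(0,\sigma)]}\ge\delta
 \qquad\text{and}\qquad
 \omega_\sigma(x)\coloneqq\int\left(\frac\sigma{\sigma+d_\lambda(x)}\right)^{1/2}d|\nu|(\lambda)\le C.
\]
These measure the speed of the flow and the oscillation of $\theta$ at scale $\sigma$. The next lemma shows that the former dominates, even when $\theta$ jumps across $\Gamma_0$.

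\begin{lemma}\label{L4.2}
We have $\omega_\sigma(x)/a_\sigma(x)\to0$ as $(x,\sigma)\to0$, and $\nu(\{0\})\avg{1/a}_{[x,x^0]}\to0$ as $x\to0$ with $x\notin\Gamma_0$.
\end{lemma}

\begin{proof}
By dominated convergence, the part of $\omega_\sigma(x)$ coming from $\lambda\ne0$ tends to 0. So we can assume that $\nu(\{0\})\ne0$. The part coming from $\lambda=0$ tends to 0 along any sequence with $d_0(x)/\sigma\to\infty$. It therefore suffices to show that $\avg a_{I_n}\to\infty$ and $\avg{1/a}_{I_n}\to0$ whenever $I_n$ are vertical segments of lengths $\sigma_n$ that shrink to the origin and satisfy $\sup_n\sup_{I_n}d_0/\sigma_n<\infty$.

The averages $\avg{\abs{\ln(d_0/\sigma_n)}}_{I_n}$ are then bounded. The quotients $\avg{\abs{\ln d_\lambda}}_{I_n}/\abs{\ln\sigma_n}$ are bounded uniformly in $(n,\lambda)$, and they tend to 0 for each $\lambda\ne0$. Hence \eqref{4.3} yields
\[
 \lim_{n\to\infty}\avg{\abs{\frac a{\abs{\ln\sigma_n}}-\frac{2\nu(\{0\})}{N(0)}}}_{I_n}=0.
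\]
Since $a\ge\delta$, this forces $\nu(\{0\})>0$, and both limits follow.
\end{proof}

\begin{lemma}\label{L4.3}
For each $C_0$ there are $\ell_1,C_1>0$ such that the following holds. Let $\abs s\le\ell\le\ell_1$ and $\kappa\ge0$, and let $I\coloneqq\{(s,h(s,\lambda)):\abs\lambda\le\ell\}$. If $0\le f\in L^\infty(I)$ satisfies
\[
 f(x)\le\kappa+\frac{C_0}{a(x)}\int_{[-\ell,\ell]}\avg f_{[x,x^\lambda]}\,d|\nu|(\lambda)
\]
for almost all $x\in I$, then $\norm f_{L^\infty(I)}\le C_1\kappa$.
\end{lemma}

\begin{proof}
Write the hypothesis as $f\le\kappa+\mathcal Tf$, where $\mathcal T$ is a positive linear operator. Then $\mathcal T1\le C/a\le C/\delta$, and so
\[
 \mathcal T^21(x)\le C\Big(|\nu|([-\ell,\ell]\setminus\{0\})+\abs{\nu(\{0\})}\avg{1/a}_{[x,x^0]}\Big).
\]
By Lemma \ref{L4.2}, this is at most $\frac12$ when $\ell_1$ is small. The claim now follows from $f\le\kappa+\kappa\mathcal T1+\mathcal T^2f$.
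\end{proof}

Next we show that although $a$ can be unbounded, its relative change along streamlines is uniformly small. Let $a^s(\lambda)\coloneqq a(s,h(s,\lambda))$. By Lemma \ref{L4.1}, both $h(s,\cdot)$ and its inverse are locally absolutely continuous, and $\partial_\lambda h(s,\cdot)=1/a^s$ almost everywhere.

\begin{proposition}\label{P4.4}
There is $\ell\in(0,\frac R2)$ such that
\[
 \lim_{\tau\to0}\,\sup_{\abs s\le\ell}\norm{\frac{a^s}{a^{s+\tau}}-1}_{L^\infty(-\ell,\ell)}=0.
\]
\end{proposition}

\begin{proof}
Constants in this proof do not depend on $\ell$. Quantities denoted $o(1)$ tend to 0 as $\tau\to0$ with $\ell$ fixed, uniformly in $s,\lambda\in[-\ell,\ell]$. Let $s'\coloneqq s+\tau$, and for $\lambda\ne\mu$ define
\[
 G(\lambda,\mu)\coloneqq\ln\frac{h(s',\lambda)-h(s',\mu)}{h(s,\lambda)-h(s,\mu)}
 \qquad\text{and}\qquad
 L(\lambda,\mu)\coloneqq\ln\frac1{\abs{\lambda-\mu}}\ge0.
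\]
Since $\psi$ is log-Lipschitz by \eqref{3.1}, for each $\kappa\in(0,1]$ there is $c_\kappa>0$ such that
\begin{equation}\label{4.4}
 c_\kappa\abs{\lambda-\mu}^{1+\kappa}\le\abs{h(s,\lambda)-h(s,\mu)}\le\delta^{-1}\abs{\lambda-\mu},
\end{equation}
and the same holds with $s'$. Therefore $\abs G\le\kappa L+C_\kappa$.

Almost every $\ell\in(0,\frac R2)$ satisfies $\int(L(\ell,\mu)+L(-\ell,\mu))\,d|\nu|(\mu)<\infty$, and we consider only such $\ell$. Dominated convergence then gives
\[
 \int_{\abs\mu>\ell}\,\sup_{\abs\lambda\le\ell}\abs{G(\lambda,\mu)}\,d|\nu|(\mu)=o(1).
\]
We now subtract \eqref{4.3} at the points $(s,h(s,\lambda))$ and $(s',h(s',\lambda))$. Using continuity of $b_0$ and $N$, together with $N\ge1$ and $a\ge\delta$, for almost all $\lambda\in[-\ell,\ell]$ we obtain
\begin{equation}\label{4.5}
 |a^s(\lambda)-a^{s'}(\lambda)|\le2\int_{[-\ell,\ell]}\abs{G(\lambda,\mu)}\,d|\nu|(\mu)+o(1)\min\{a^s(\lambda),a^{s'}(\lambda)\}.
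\end{equation}

\textbf{Boundedness of $G$.} Let $\lambda,\mu\in[-\ell,\ell]$. Then $e^{G(\lambda,\mu)}$ is the average of $(a^s/a^{s'})\circ\psi$ over the segment between $\Gamma_\lambda$ and $\Gamma_\mu$ on the line $x_1=s$. Likewise, $e^{-G(\lambda,\mu)}$ is the average of $(a^{s'}/a^s)\circ\psi$ over the analogous segment on the line $x_1=s'$. So for small $\tau$, \eqref{4.5} yields
\[
 e^{\abs{G(\lambda,\mu)}}\le2+\frac2\delta\int_{[-\ell,\ell]}\avg{\abs{G(\psi(\cdot),\mu')}}_I\,d|\nu|(\mu'),
\]
where $I$ is one of these two segments. By \eqref{4.4} with $\kappa=1$, for each $\mu'$ we have
\[
 \avg{L(\psi(\cdot),\mu')}_I\le\ln\frac1{\abs I}+C\le2L(\lambda,\mu)+C.
\]
Fix $\kappa\in(0,1]$ and let $S$ be the supremum of $(\abs G-\kappa L)_+$ over $[-\ell,\ell]^2$, which is finite. The last two estimates show that
\[
 e^{\abs G}\le C(1+S+\kappa L)
\]
on $[-\ell,\ell]^2$, with $C$ independent of $\kappa$. If $S>0$, take a point where $\abs G\ge S+\kappa L-1$. There $X\coloneqq S+\kappa L$ satisfies $e^{X-1}\le C(1+X)$, so $S\le X\le C$. Letting $\kappa\to0$ gives $\abs G\le C$ on $[-\ell,\ell]^2$. Hence also $C^{-1}\le a^s/a^{s'}\le C$ almost everywhere on $[-\ell,\ell]$.

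\textbf{Conclusion.} Let $f\coloneqq|a^s/a^{s'}-1|\circ\psi$ on the line $x_1=s$. We now know that $f$ is bounded between $\Gamma_{-\ell}$ and $\Gamma_\ell$, and that there
\[
 \abs{G(\psi(x),\mu)}\le C\big|e^{G(\psi(x),\mu)}-1\big|\le C\avg f_{[x,x^\mu]}.
\]
Dividing \eqref{4.5} by $a^{s'}\ge C^{-1}a^s$ shows that $f$ satisfies the hypothesis of Lemma \ref{L4.3}, with $o(1)$ in place of $\kappa$ and with $C_0$ independent of $\ell$. It remains to choose $\ell\le\ell_1$.
\end{proof}

We can now set up the application of Lemma \ref{L2.2}. Let $Z$ be the derivative along streamlines, $Zf(s,h(s,\lambda))\coloneqq\frac d{ds}f(s,h(s,\lambda))$. We only consider $r$ so small that $\overline{B_{3r}}$ lies in $D\cap\{\abs{x_1}<\ell,\ \abs\psi<\ell\}$, with $\ell$ from Proposition \ref{P4.4}. Let $\calX$ be the Banach space of all Lipschitz $v\colon\bbR^2\to\bbC$ that vanish outside $B_r$ and have $Zv\in C^\gamma(D)$, with
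\[
 \norm v\coloneqq[v]_1+[Zv]_\gamma.
\]
Then $\abs v\le r[v]_1$ and $\abs{Zv}\le r^\gamma[Zv]_\gamma$, and $\eta\in\calX$ because $Z\eta=\partial_1\eta+w\partial_2\eta$. Joining two points by a vertical segment and a piece of a streamline, we see from \eqref{4.2} that
\begin{equation}\label{4.6}
 [v]_1\le C\big(\norm{\partial_2v}_{L^\infty}+\norm{Zv}_{L^\infty}\big).
\end{equation}

\begin{corollary}\label{C4.5}
The functions $v_t$ from \eqref{2.3} belong to $\calX$ for small $t$, and $\lim_{t\to0}\norm{v_t}=0$.
\end{corollary}

\begin{proof}
The function $x_2\mapsto h(s+\tau,\psi(s,x_2))-x_2$ is absolutely continuous, with derivative $(a^s/a^{s+\tau}-1)\circ\psi$. Since $h$ is Lipschitz in its first argument, Proposition \ref{P4.4} shows that the Lipschitz constant of $v_t$ on vertical lines tends to 0. Also,
\begin{equation}\label{4.7}
 Zv_t=(1+tZ\eta)\,w\circ\Phi_t-w
\end{equation}
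tends to 0 uniformly, so $[v_t]_1\to0$ as in \eqref{4.6}. Then \eqref{4.7} shows that $[Zv_t]_{2\gamma}$ is bounded, and interpolation gives $[Zv_t]_\gamma\to0$.
\end{proof}

For $(t,v)$ near the origin in $\bbC\times\calX$, we will use the kernels
\[
 k_0(x,y)\coloneqq\frac1{\abs{x-y}},\qquad
 k_\Phi(x,y)\coloneqq2\pi K(\Phi(x)-\Phi(y))\,(1+tZ\eta(y)).
\]
We will also need the derivative of $k_\Phi$ at $(0,0)$ in the direction of $v\in\calX$, which is
\[
 k_v'(x,y)\coloneqq-\frac{(x_2-y_2)(v(x)-v(y))}{\abs{x-y}^3}.
\]
Each of these kernels $k$ satisfies
\begin{equation}\label{4.8}
 \abs{k(x,y)}\le\frac M{\abs{x-y}},\qquad
 \abs{k(x,y)-k(x',y)}\le\frac{M\abs{x-x'}}{\abs{x-y}^2}\quad\text{if }\abs{x-y}\ge2\abs{x-x'}.
\end{equation}
Here $M=C$ for $k_0$ and $k_\Phi$ (by \eqref{2.4}), and $M=C[v]_1$ for $k_v'$. Let
\[
 T_kg(x)\coloneqq\int(g(x)-g(y))k(x,y)\,dm(y),\qquad
 I_k^\sigma(x)\coloneqq\int_{\abs{x-y}\ge2\sigma}k(x,y)\,dm(y).
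\]
In the next two lemmas, the constants do not depend on $r$.

\begin{lemma}\label{L4.6}
Let $k$ satisfy \eqref{4.8} and let $\beta\in\{\gamma,2\gamma\}$. For any $g\in C^\beta(D)$ and $x,x'\in\overline{B_r}$ with $\sigma\coloneqq\abs{x-x'}>0$, we have
\[
 \abs{T_kg(x)-T_kg(x')-(g(x)-g(x'))I_k^\sigma(x)}\le CM[g]_\beta\,\sigma^\beta\omega_\sigma(x).
\]
\end{lemma}

\begin{proof}
The expression inside the absolute value equals
\begin{align*}
 &\int_{\abs{x-y}<2\sigma}\big[(g(x)-g(y))k(x,y)-(g(x')-g(y))k(x',y)\big]\,dm(y)\\
 &\qquad+\int_{\abs{x-y}\ge2\sigma}(g(x')-g(y))(k(x,y)-k(x',y))\,dm(y).
\end{align*}
By \eqref{4.2}, the curve $\Gamma_\lambda$ contributes to the first integral only if $d_\lambda(x)\le C\sigma$, and then it contributes at most $CM[g]_\beta\sigma^\beta$. The second integrand is at most $CM[g]_\beta\,\sigma\abs{x-y}^{\beta-2}$, so $\Gamma_\lambda$ contributes at most $CM[g]_\beta\,\sigma(\sigma+d_\lambda(x))^{\beta-1}$ to it. Since $\beta\le\frac12$, integration with respect to $|\nu|$ yields the claim.
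\end{proof}

The following lemma is where we use the cancellation between different levels.

\begin{lemma}\label{L4.7}
For all $x\in\overline{B_r}$ and $\sigma\in(0,2r]$ we have
\begin{align}
 \abs{I_{k_0}^\sigma(x)+b_2(x)-a_\sigma(x)}&\le C(\omega_\sigma(x)+\sigma),\label{4.9}\\
 \abs{I_{k_\Phi}^\sigma(x)}&\le Ca_\sigma(x),\label{4.10}\\
 \big|I_{k_v'}^\sigma(x)\big|&\le C[Zv]_\gamma\,a_\sigma(x)+C\int\frac{|v(x)-v(x^\lambda)|}{d_\lambda(x)}\,d|\nu|(\lambda),\label{4.11}
\end{align}
with $\frac00\coloneqq0$. The last two bounds also hold with $\sigma=0$ and $a_0\coloneqq a$, for almost all $x\in B_r$.
\end{lemma}

\begin{proof}
If $\abs{x-y}\ge2\sigma$, then the average of $\abs{\,\cdot-y}^{-1}$ over $[x,x+(0,\sigma)]$ differs from $\abs{x-y}^{-1}$ by at most $C\sigma\abs{x-y}^{-2}$. The integral of this error over $\Gamma_\lambda$ is at most $C\sigma/(\sigma+d_\lambda(x))$. The part of $\Gamma_\lambda$ with $\abs{x-y}<2\sigma$ is empty unless $d_\lambda(x)\le C\sigma$, and the integral of the average over that part is at most $\sigma^{-1}\int_{B_{3\sigma}}\abs\xi^{-1}d\xi\le C$. This proves \eqref{4.9}. In particular, $|I_{k_0}^\sigma|\le Ca_\sigma$, which is also true for $\sigma=0$.

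Now let $y\in\Gamma_\lambda$ and $\tau\coloneqq y_1-x_1$, and denote $\epsilon\coloneqq\abs{x-y}^{1+\gamma}+d_\lambda(x)$. By \eqref{4.2},
\begin{equation}\label{4.12}
 \epsilon\le C\abs{x-y},\qquad
 \int_{\Gamma_\lambda}\frac{dy_1}{\abs{x-y}^2}\le\frac C{d_\lambda(x)},\qquad
 \int_{\Gamma_\lambda}\frac{\epsilon\,dy_1}{\abs{x-y}^2}\le C.
\end{equation}
For any $f$ with $Zf\in C^\gamma(D)$, integration along $\Gamma_\lambda$ from $x^\lambda$ to $y$ gives
\begin{equation}\label{4.13}
 f(y)-f(x)=\tau Zf(x)+\big(f(x^\lambda)-f(x)\big)+O\big([Zf]_\gamma\abs{x-y}^{1+\gamma}\big).
\end{equation}
Hence $y-x=\tau(1,w(x))+O(\epsilon)$ and $\Phi(y)-\Phi(x)=\tau Z\Phi(x)+O(\epsilon)$. Writing $\zeta^2\coloneqq\zeta_1^2+\zeta_2^2$ for $\zeta\in\bbC^2$, we obtain
\[
 \frac{\tau^2}{\abs{x-y}^2}=\frac1{N(x)^2}+O\Big(\frac\epsilon{\abs{x-y}}\Big),\qquad
 \frac{(\Phi(y)-\Phi(x))^2}{\abs{x-y}^2}=\frac{(Z\Phi(x))^2}{N(x)^2}+O\Big(\frac\epsilon{\abs{x-y}}\Big).
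\]
Both quotients in the second formula are within $\frac12$ of 1 when $(t,v)$ is small. It follows that
\[
 k_\Phi(x,y)=c(x)k_0(x,y)+O(\epsilon\abs{x-y}^{-2}),
\]
where $c(x)$ is bounded and does not depend on $y$ or $\lambda$. So \eqref{4.12} yields $I_{k_\Phi}^\sigma=c\,I_{k_0}^\sigma+O(1)$, and \eqref{4.10} follows. In the same way, \eqref{4.13} with $f=v$ shows that
\[
 k_v'(x,y)=-\frac{w(x)Zv(x)}{N(x)^2}\,k_0(x,y)+O\left(\frac{[Zv]_\gamma\,\epsilon+|v(x)-v(x^\lambda)|}{\abs{x-y}^2}\right),
\]
and \eqref{4.12} yields \eqref{4.11}.
\end{proof}

Let $\calY$ be the Banach space of all pairs $(f_1,f_2)$ of complex functions on $\overline{B_r}$ (with $f_2$ measurable and defined almost everywhere) for which
\[
 \norm{(f_1,f_2)}\coloneqq\max\left\{\sup\abs{f_1},\
 \sup_{x\ne x'}\frac{\abs{f_1(x)-f_1(x')}}{\abs{x-x'}^\gamma a_{\abs{x-x'}}(x)},\
 \norm{\frac{f_2}a}_{L^\infty}\right\}<\infty.
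\]
With $W\coloneqq(w+Zv)/(1+tZ\eta)$, we define $E=(E_1,E_2)$ by
\begin{align*}
 E_1(t,v)&\coloneqq T_{k_\Phi}W+b_1\circ\Phi+W\,(b_2\circ\Phi),\\
 E_2(t,v)&\coloneqq(1+\partial_2v-tW\partial_2\eta)\big(I_{k_\Phi}^0+b_2\circ\Phi\big)-a.
\end{align*}
The equation $E_1=0$ says that the velocity is tangent to the streamlines, and $E_2=0$ says that the flux between any two of them is preserved.

\begin{lemma}\label{L4.8}
The map $E$ is holomorphic from a neighborhood of the origin in $\bbC\times\calX$ to $\calY$, and $E(t,v_t)=0$ for all small $t\in\bbR$.
\end{lemma}

\begin{proof}
For small $(t,v)$, the functions $W$ and $b\circ\Phi$ are bounded in $C^\gamma(D)$ and $C^{0,1}(\overline{B_r})$, respectively, where we use the holomorphic extension of $b$. The integrand in $T_{k_\Phi}W$ is at most $C\abs{x_1-y_1}^{\gamma-1}$, so $E_1$ is uniformly bounded. The other two parts of the norm are bounded by Lemma \ref{L4.6} and \eqref{4.10}. Hence $E$ is holomorphic.

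By \eqref{4.1} and \eqref{3.4}, we have
\begin{equation}\label{4.14}
 T_{k_0}w+b_1+wb_2=0
\end{equation}
almost everywhere on $D$, and then everywhere because the left-hand side is continuous. Now let $v=v_t$. Then $W=w\circ\Phi_t$ by \eqref{4.7}, and $\Phi_t$ maps each $\Gamma_\lambda$ onto itself, multiplying $dy_1$ by $1+tZ\eta$. Changing variables on each $\Gamma_\lambda$ shows that $E_1(t,v_t)$ is the left-hand side of \eqref{4.14} composed with $\Phi_t$, so it vanishes. In the same way, $I_{k_\Phi}^0+b_2\circ\Phi_t=a\circ\Phi_t$ almost everywhere. Since $\Phi_t$ is bi-Lipschitz by Corollary \ref{C4.5} and $\nabla\psi=a(-w,1)$, the chain rule yields $E_2(t,v_t)=\partial_2(\psi\circ\Phi_t)-\partial_2\psi=0$.
\end{proof}

\begin{proposition}\label{P4.9}
If $r$ is small enough, then $A\coloneqq D_vE(0,0)$ satisfies $\norm v\le C\norm{Av}$ for all $v\in\calX$.
\end{proposition}

\begin{proof}
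Constants in this proof do not depend on $r$, and $o(1)$ refers to $r\to0$. With $g\coloneqq Zv$, the components of $Av$ are
\begin{align*}
 A_1v&=T_{k_0}g+b_2g+T_{k_v'}w+(\partial_2b_1+w\partial_2b_2)v,\\
 A_2v&=a\,\partial_2v+I_{k_v'}^0+v\,\partial_2b_2.
\end{align*}

\textbf{Estimate for $Zv$.} Let $x,x'\in\overline{B_r}$ and $\sigma\coloneqq\abs{x-x'}>0$. By Lemma \ref{L4.6} with $\beta=\gamma$ and \eqref{4.9}, the difference of the values of $T_{k_0}g+b_2g$ at $x$ and $x'$ is
\[
 (g(x)-g(x'))\,a_\sigma(x)+O\big(\norm v(\sigma^\gamma\omega_\sigma(x)+\sigma)\big).
\]
Since \eqref{4.11} gives $|I_{k_v'}^\sigma|\le C\norm va_\sigma$, Lemma \ref{L4.6} with $\beta=2\gamma$ shows that the corresponding difference for the other two terms in $A_1v$ is $O(\norm v\sigma^{2\gamma}a_\sigma(x))$. Therefore
\[
 \frac{\abs{g(x)-g(x')}}{\sigma^\gamma}\le\norm{Av}+C\norm v\left(\frac{\omega_\sigma(x)}{a_\sigma(x)}+r^\gamma\right).
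\]
As $g$ vanishes outside $B_r$, Lemma \ref{L4.2} now yields
\begin{equation}\label{4.15}
 [Zv]_\gamma\le\norm{Av}+o(1)\norm v.
\end{equation}

\textbf{Estimate for $\partial_2v$.} From \eqref{4.11} with $\sigma=0$, for almost all $x\in B_r$ we have
\[
 \abs{\partial_2v(x)}\le\norm{Av}+C[Zv]_\gamma+Cr\norm v+\frac{C_0}{a(x)}\int\frac{|v(x)-v(x^\lambda)|}{d_\lambda(x)}\,d|\nu|(\lambda),
\]
with $C_0$ independent of $r$. Let $\ell_1$ be given by Lemma \ref{L4.3} for this $C_0$, and let $r$ be so small that $\abs{x_1},\abs\psi\le\frac{\ell_1}2$ on $B_r$. For $\abs\lambda>\ell_1$, the distance $d_\lambda(x)$ is bounded below by \eqref{4.4}, so the integrand is at most $Cr\norm v$. For $\abs\lambda\le\ell_1$, it is at most $\avg{\abs{\partial_2v}}_{[x,x^\lambda]}$. Applying Lemma \ref{L4.3} to $f\coloneqq\abs{\partial_2v}$ on almost every vertical line gives
\[
 \norm{\partial_2v}_{L^\infty}\le C\big(\norm{Av}+[Zv]_\gamma+r\norm v\big).
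\]

Together with \eqref{4.6} and \eqref{4.15}, this shows that $\norm v\le C\norm{Av}+o(1)\norm v$, and the claim follows.
\end{proof}

By Corollary \ref{C4.5}, Lemma \ref{L4.8}, and Proposition \ref{P4.9}, Lemma \ref{L2.2} applies to $v_t$. This yields \eqref{1.3} and proves Theorem \ref{T1.3}(ii).

\section{Proofs of Theorem~\ref{T1.3}(iii) and Corollaries~\ref{C1.4} and \ref{C1.5}}\label{S5}

\begin{proof}[Proof of Theorem \ref{T1.3}(iii)]
All constants $C$ in this proof are universal, and $C_*$ is large in terms of them. It suffices to show that $x_0$ is a non-stagnation point, because $F$ has locally bounded variation and so Section \ref{S4} then applies.

Let $x_0=0$ and $\psi(0)=0$. Pick $\eps>F(0+)-F(0-)$ such that the left-hand side of \eqref{1.5} exceeds $C_*\eps$. Let $I\ni0$ be an open interval on which the oscillation of $F$ is less than $\eps$. Let $B$ be a disc centered at the origin such that $\psi(B)\subseteq I$ and, after a change on a null set, $\theta=F(\psi)$ on $B$. Then on $B$ we have the layer cake decomposition
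\begin{equation}\label{5.1}
 \theta=\inf_IF+\int_I\chi_\lambda\,dF(\lambda),\qquad\text{where}\quad
 \mathbbm1_{\{\psi>\lambda\}}\le\chi_\lambda\le\mathbbm1_{\{\psi\ge\lambda\}}.
\end{equation}
Define the truncated gradient
\[
 p_r(x)\coloneqq\int_{\abs{y-x}>r}\nabla K(x-y)\theta(y)\,dy+\nabla P(x),
\]
so that $p_r\to\nabla\psi$ in $L^2$ near the origin as $r\to0$. For all small enough $\abs x$ and $r$, we have
\begin{equation}\label{5.2}
 \abs{\psi(x')-\psi(x)-p_r(x)\cdot(x'-x)}\le C\eps r\qquad\text{whenever }\abs{x'-x}\le2r.
\end{equation}
Indeed, the function $K(x'-y)-K(x-y)-\mathbbm1_{\{\abs{y-x}>r\}}\nabla K(x-y)\cdot(x'-x)$ of $y$ has $L^1$ norm at most $Cr$. So $(\theta-F(0))\mathbbm1_B$ contributes at most $C\eps r$ to the left-hand side of \eqref{5.2}. The rest of $\theta$ is constant on $B$, so its potential is smooth there and the truncation does not change its gradient. This part and $P$ thus contribute $O(r^2)$, which is at most $\eps r$ for small $r$.

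Fix a small $r_0$ such that $\bar p\coloneqq\avg{\nabla\psi}_{B_{r_0}}$ satisfies $\abs{\bar p}>C_*\eps$. Fix any $x\in B_{r_0}$ and write $p_r\coloneqq p_r(x)$. The divergence theorem on $B_{r_0}$ and \eqref{5.2} give $\abs{p_{r_0}-\bar p}\le C\eps$. By \eqref{5.1}, for almost all $r<r_0$ we have
\[
 -r\partial_rp_r=\int_In_r(\lambda)\,dF(\lambda),\qquad\text{where}\quad
 n_r(\lambda)\coloneqq\frac1{2\pi}\int_{\abs\xi=1}\chi_\lambda(x+r\xi)\,\xi\,d\xi.
\]
In particular, $\abs{n_r}\le1$ and $\abs{r\partial_rp_r}\le\eps$. Let $r_1\ge0$ be the smallest number such that $\abs{p_r}>\frac12\abs{\bar p}$ for all $r\in(r_1,r_0]$, and for these $r$ let
\[
 c_r(\lambda)\coloneqq\frac{\lambda-\psi(x)}{r\abs{p_r}}.
\]
By \eqref{5.2}, $\chi_\lambda(x+r\xi)$ equals the indicator function of the arc $\{\xi\cdot p_r/\abs{p_r}>c_r(\lambda)\}$, except where $\xi\cdot p_r/\abs{p_r}$ is within $C\eps/\abs{p_r}$ of $c_r(\lambda)$. Hence $n_r(\lambda)=0$ when $\abs{c_r(\lambda)}\ge2$, and
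\begin{equation}\label{5.3}
 n_r(\lambda)=\frac{\sqrt{1-c_r(\lambda)^2}}\pi\,\frac{p_r}{\abs{p_r}}+O\Big(\frac\eps{\abs{p_r}}\Big)
 \qquad\text{when }\abs{c_r(\lambda)}\le\frac12.
\end{equation}
Since $r\partial_r\ln(r\abs{p_r})\ge\frac12$, for each $\lambda$ the remaining $r$ form a set of $\frac{dr}r$-measure at most $2\ln4<3$. Therefore
\[
 q_r\coloneqq p_{r_0}+\int_r^{r_0}\int_{I\cap\{\abs{c_\sigma}\le1/2\}}n_\sigma(\lambda)\,dF(\lambda)\,\frac{d\sigma}\sigma
\]
satisfies $\abs{q_r-p_r}\le3\eps$ on $(r_1,r_0]$.

Since $dF\ge0$, \eqref{5.3} now shows that $-\partial_rq_r$ either vanishes or makes an angle at most $C\eps/\abs{q_r}$ with $q_r$. So $\abs{q_r}$ does not decrease as $r$ decreases, and
\[
 \abs{\partial_r\arg q_r}\le C\eps\,\frac{\abs{\partial_r\abs{q_r}}}{\abs{q_r}^2}.
\]
The first property yields $\abs{p_r}\ge\abs{\bar p}-C\eps\ge\frac34\abs{\bar p}$ on $(r_1,r_0]$, so $r_1=0$. The second shows that $q_r$ turns by a total angle at most $C\eps/\abs{p_{r_0}}\le C/C_*$. Thus $p_r(x)\cdot\bar p\ge\frac12\abs{\bar p}^2$ for all $x\in B_{r_0}$ and $r\le r_0$. Letting $r\to0$ shows that the origin is a non-stagnation point.
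\end{proof}

\begin{proof}[Proof of Corollary \ref{C1.4}]
Take any point of $\partial\Theta_n$ as the origin, with coordinates in which $\Theta_n$ coincides near it with $\{x_2>f(x_1)\}$ for a Lipschitz $f$. As in \eqref{4.1}, for small $R$ the function $\partial_2\psi$ differs near the origin from
\[
 \frac{\mu_n}{2\pi}\int_{-R}^R\frac{ds}{\abs{x-(s,f(s))}}
\]
by a continuous function. This integral tends to $\infty$ as $x\to0$, because $\abs{x-(s,f(s))}\le\abs x+C\abs s$. So the origin is a non-stagnation point with $e=(\pm1,0)$, and Theorem \ref{T1.3}(ii) applies. The support of $\nabla\theta$ in $D$ is that of $m$, which is the union of all $\Gamma_\lambda$ with $\lambda$ in the support of $\nu$. It contains the origin and hence also $\Gamma_0$. So the graph of $f$ coincides near the origin with the analytic curve $\Gamma_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1.5}]
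We can assume that $e=(1,0)$. There is $c\in\bbR^2$ such that $u=-\nabla^\perp\Psi(\cdot,0)$, where
\[
 \Psi(x,z)\coloneqq c\cdot x+\frac1{2\pi}\int_{\bbR^2}\left[\frac1{\sqrt{\abs{x-y}^2+z^2}}
 -\mathbbm1_{\{\abs y>1\}}\left(\frac1{\abs y}+\frac{x\cdot y}{\abs y^3}\right)\right]\theta(y)\,dy.
\]
We have $\abs{D^2\Psi}\le C\abs z^{-1}$ for all $z\ne0$. Also $\partial_2\Psi\ge\delta$, because it is the Poisson integral of $u\cdot e\in BMO$. So $\varpi\coloneqq(\partial_2\Psi)^2$ is an $A_2$ weight by Lemma \ref{L3.2}.

Near any point of $\{z=0\}$, the function $\Psi$ has the form considered in Section \ref{S3}, with $\theta$ restricted to a disc around that point and the rest included in $P$. So Lemma \ref{L3.1} shows that $w\coloneqq-\partial_1\Psi/\partial_2\Psi$ solves $\nabla\cdot(\varpi\nabla w)=0$ on all of $\bbR^3$. For balls centered at the origin and $\sigma\ge2$, the bound on $D^2\Psi$ gives
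\[
 \avg{\varpi w^2}_{\calB_\sigma}=\avg{(\partial_1\Psi)^2}_{\calB_\sigma}\le C\ln^2\sigma,
\]
while $\avg\varpi_{\calB_\sigma}\ge\delta^2$. Letting $\sigma\to\infty$ in \eqref{3.3} shows that $w$ is constant. By \eqref{3.4}, the divergence-free field $u$ then has a constant direction, so it is a shear flow.
\end{proof}

\end{document}
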